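# Batch-Incremental Minimum Spanning Forests in Deterministic Logarithmic Span, and Below

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Blelloch and Tangwongsan insert a batch of ℓ edges into the minimum spanning forest (MSF) of an n-vertex graph in O(ℓ log(1+n/ℓ)) expected work and O(log² n) span. Later work reached O(log n) span, using randomization and concurrent memory access. We reduce a batch insertion to one static MSF computation of size O(ℓ). The reduction is deterministic, runs on the EREW PRAM, and has optimal worst-case work and O(log n) span. On the CRCW PRAM the same structure goes below logarithmic span: O(ℓ log^{1+ε} n) work suffices for O(log ℓ + log n/log log n) span, deterministically. Both results come from a new batch-dynamic tree structure that rebalances all its levels simultaneously.

## 1. Introduction

A weighted graph on n vertices starts with no edges and receives batches of edges. After each batch we must report the edges that enter and leave the MSF. Weights are accessed only by comparisons. Ties are broken by arrival order, so the MSF is unique. Parallel edges are allowed and loops are not.

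For a batch of size ℓ ≤ n^{O(1)}, put

$$\Lambda=\ell\log(2+n/\ell).$$

For ℓ ≤ n this is Θ(ℓ log(1+n/ℓ)). We measure work and span on a PRAM with Θ(log n)-bit words. CRCW means arbitrary CRCW. As is usual for EREW graph algorithms, a batch is given by cross-linked adjacency lists of total size O(ℓ). Section 6 also treats unsorted edge lists.

### Previous results

- Anderson, Blelloch and Tangwongsan [4, Theorem 1.1] obtain O(Λ) expected work and O(log² n) span with high probability (w.h.p.) on the CRCW PRAM. The bottleneck is the batch-dynamic tree structure.
- The span of randomized batch-dynamic trees was reduced to O(log n log* n) by Acar et al. [1], and to O(log n) by Anderson and Blelloch [3]. Substituting the latter into [4] gives O(Λ) expected work and O(log n) span w.h.p. De Man and Dhulipala [11] recently obtained the same randomized bounds for link-cut trees in the binary-forking model.
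- The best deterministic batch-dynamic trees [3] process k updates in O(k log(1+n/k)) work and O(log n · log^{(c)} k) span. Here c is any constant and log^{(c)} is the c-fold logarithm. That paper derives deterministic incremental MSF for bounded-degree graphs with O(Λ + ℓ log log n) work and polylogarithmic span.

I know of no earlier deterministic work-efficient structure with O(log n) span, either for batch-dynamic trees or for incremental MSF. Nor do I know of one, even randomized, with polylogarithmic work per edge and o(log n) span. Reif and Tate [19] achieve sublogarithmic span for adding and removing leaves of a tree, but do not support general links and cuts.

### New results

**Theorem 1.** For every 2 ≤ B ≤ n there is a deterministic data structure of size O(Bn) for incremental MSF with the following guarantee. A batch of ℓ edges costs one static MSF computation on a graph with O(ℓ) vertices and edges, plus, in the worst case,

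$$O(B\Lambda)\ \text{ work}\qquad\text{and}\qquad O(\log_B n+\log(B\ell))\ \text{ span}$$

on the CRCW PRAM. For constant B, the same bounds hold on the EREW PRAM.

**Corollary 2.** Including the static computation, a batch can be inserted within each of the following bounds. Here ε > 0 is any constant.

| | Model | Work | Span |
|---|---|---|---|
| (a) | deterministic CRCW | O(Λ + ℓ log log n) | O(log n) |
| (b) | deterministic EREW | O(Λ + ℓ √(log n)) | O(log n) |
| (c) | randomized EREW | O(Λ) w.h.p. | O(log n) w.h.p. |
| (d) | deterministic CRCW | O(ℓ log^{1+ε} n) | O(log ℓ + log n/log log n) |

No bound is amortized, and (c) holds against an adaptive adversary.

The work is O(Λ) in (a) for all ℓ ≤ n/log^ε n, and in (b) for all ℓ ≤ n/2^{√(log n)}. Section 7 shows that Ω(Λ) work is necessary. Part (c) keeps the best known randomized bounds while removing concurrent memory access and bounding the work w.h.p.

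Part (d) has span o(log n) whenever ℓ = n^{o(1)}. For such batches, Theorem 1 gives o(log n) span with any work overhead B that tends to infinity, however slowly. We do not obtain o(log n) span with constant overhead.

Theorem 1 follows from a result on dynamic trees, which allows deletions as well as insertions. Let F be a vertex-weighted forest on N vertices with maximum degree 3. Each vertex has three *ports*, and an edge is named by the two ports it occupies. There are two operations, each with a set T of k ≥ 1 *terminals*.

- **Update** deletes and inserts edges with both ends in T, and changes weights of terminals. The result must be a forest of maximum degree 3.
- **Compress** returns the compressed path forest of [4]. Take T together with all paths between terminals, and suppress the non-terminals of degree 2. Label each resulting edge with the heaviest inner vertex of its path, or with −∞ if there is none. The output has at most 2k vertices.

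**Theorem 3.** Let 2 ≤ B ≤ N. Starting from an edgeless forest, both operations can be supported deterministically in O(BN) space, with worst-case work O(Bk log(2+N/k)) and span O(log_B N + log(Bk)) on the CRCW PRAM. For constant B, the same bounds hold on the EREW PRAM.

### Approach and credit

Structures based on tree contraction repair one level at a time, and break symmetry at each level. We instead require only a global bound on the size of each level. An update adds O(k) vertices to each level, chosen by a formula that does not depend on the outcome at other levels. We compensate by removing O(k) vertices from each overfull level, anywhere in the forest. These removals do not interact, so all levels are repaired at once.

Several ingredients are borrowed:

- The reduction from MSF to compressed path forests is from [4].
- Cluster hierarchies with small boundaries, and the reduction to degree 3, go back to topology trees [12] and top trees [2].
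- Splitting every visited cluster in advance is inspired by top-down balancing of search trees [14].
- Our choice of the top levels resembles the critical vertices of [13].

## 2. Tools

The following tasks take O(m) work and O(log m) span on inputs of size m, deterministically on the EREW PRAM [16]:

- prefix computations, compaction, broadcasting and list ranking;
- in a bounded-degree forest, computing Euler tours, components, rootings and preorders;
- in such a forest, computing sums or maxima over all subtrees and over all root paths.

Also, m keys from {0,…,h} can be sorted in O(m+h) work and O(h+log m) span. Neighbours in a bounded-degree forest communicate through cells belonging to their ports, so this needs no concurrent access.

We need a small-range version of the nearest larger values problem [6].

**Lemma 4.** Let x₁,…,x_m ∈ {0,…,h+1}. For all p, we can find the least p′ > p with x_{p′} ≥ x_p, if there is one, together with O(1) words attached to p′. This takes O(m+h) work and O(h+log m) span on the EREW PRAM.

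*Proof.* Cut the sequence into chunks of length h+2. One sequential scan per chunk finds, for every value i, the chunk's first entry that is at least i. For each i, a suffix computation over the chunks then gives each chunk the first such entry after it. Finally, a sequential stack scan in each chunk answers the positions whose answer lies in that chunk. The other positions use the chunk's table. ∎

Corollary 2 uses the following static MSF algorithms. Each has O(log m) span on graphs with O(m) vertices and edges.

- Deterministic EREW with O(m log m) work [8].
- Deterministic EREW with O(m √(log m)) work, and deterministic CRCW with O(m log log m) work [7].
- Randomized EREW with O(m) work, both bounds holding w.h.p. in m [17].

## 3. Closed sets and clusters

Let F be a forest of maximum degree 3 on a set V of N vertices. For a connected set C, let ∂C be the set of its neighbours outside C. Each is joined to C by exactly one *boundary edge*. A set X is *closed* if every component C of F−X has |∂C| ≤ 2. The empty set is closed.

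The *directions* at a vertex v are the components of F−v adjacent to v. Call v a *branch vertex* of X if three directions at v meet X. Let cl(X) be X together with its branch vertices.

**Lemma 5.**

1. cl(X) is the smallest closed set containing X.
2. If X is closed, then |cl(X∪Y) ∖ X| ≤ 2|Y|.
3. If X is closed and C is connected, then

$$|(C\cap \mathrm{cl}(X\cup Y))\setminus X|\le 2|C\cap Y|+2|\partial C\setminus X|.$$

*Proof.* (1) A direction that contains a branch vertex of X also contains a vertex of X. Suppose a component C of F−cl(X) had three outside neighbours. Their median lies in C and has three directions meeting cl(X), hence meeting X. So the median lies in cl(X), a contradiction. Thus cl(X) is closed.

A closed set contains all its branch vertices, since otherwise the component containing such a vertex would have three outside neighbours. As cl is monotone, minimality follows.

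(2) By (1) and induction it suffices to treat Y = {y}. Let v ∉ X be a branch vertex of X∪{y}, and let C be its component in F−X. Every direction at v that contains a vertex outside C meets ∂C. Since |∂C| ≤ 2, we must have y ∈ C, and v must be the median of y and the two vertices of ∂C. So there is at most one such v.

(3) Put Y′ = (C∩Y) ∪ (∂C∖X). Every path from C to Y∖C meets ∂C. Hence C ∩ cl(X∪Y) ⊆ cl(X∪Y′). Apply (2) to Y′. ∎

A *ranking* is a function ρ: V → {0,1,2,…}. Write S_i = {v : ρ(v) ≥ i}. A *cluster* is a component of F−S_i for some i. Equivalently, it is a nonempty connected set C such that every vertex of ∂C has rank greater than r(C) = max_{v∈C} ρ(v). We call r(C) the rank of C.

Any two clusters are nested or disjoint. The *core* of C is its set of vertices of rank r(C). The *children* of C are the components left when its core is removed. They are clusters of smaller rank.

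The cores partition V. The cluster whose core contains v is the smallest cluster containing v, and we call it home(v). The components of F−S_{ρ(v)} adjacent to v are children of home(v). In particular:

> **(P)** If u has the least rank in ∂C, then the parent of the cluster C is home(u).

Fix the parameters

$$b=\max(12,\lceil B^{1/3}\rceil),\qquad K=24b,\qquad N_i=N/b^i,\qquad h=\lfloor\log_b N\rfloor .$$

Then K³ = O(B) and h = O(log_B N). Between operations we maintain, for all i ≥ 0:

- **(I1)** S_i is closed.
- **(I2)** Every component of F−S_{i+1} contains at most K vertices of S_i.
- **(I3)** |S_i| ≤ N_i.

So every cluster has at most two boundary edges and at most K core vertices, and all ranks are at most h. Initially there are no edges and all ranks are 0.

The *local tree* L(C) is obtained from F[C] by contracting each child to a single node. The boundary edges of C are kept as dangling edges. It has O(K) nodes, and each contracted node has degree at most 2.

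**Lemma 6.** Every cluster C has a core vertex z, called its *centre*, such that each component of F[C]−z contains at most half of the core.

*Proof.* Root L(C) at a core vertex. Let z be the deepest node whose subtree contains more than half of the core. A contracted node contains no core vertex and has at most one node directly below it, so it cannot be z. By the choice of z, every component left by removing z contains at most half of the core. ∎

## 4. Restoring the invariants

This section defines the new ranks, and Section 5 computes them.

Consider an Update with k terminals that changes F into F′. Let j be the largest integer j ≥ 0 with N_j ≥ 24Kk, or let j = 0 if there is none. Then

$$j\le\log_b(N/k),\qquad N_j=O(K^2k),\qquad N_i\ge 24Kk\quad(1\le i\le j).\tag{1}$$

A cluster is *touched* if it contains a terminal.

### 4.1 Promotion

Let Z₀ = ∅. For 1 ≤ i ≤ j, let Z_i consist of one centre from each touched cluster of rank i−1. These clusters are disjoint, so |Z_i| ≤ k. Define

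$$S'_i=\mathrm{cl}_F(S_i\cup T\cup Z_i)\qquad(0\le i\le j).\tag{2}$$

The higher levels are chosen afresh. Number the vertices of S′_j as 1, 2, … along a preorder of F′. Put q = 4b, and let Y_t be the set of those whose number is divisible by q^t. Define

$$S'_{j+t}=\mathrm{cl}_{F'}(Y_t)\qquad(t\ge1).\tag{3}$$

**Lemma 7.** The sets S′_i are nested and define a ranking ρ′ of F′ with the following properties.

1. Every untouched cluster of rank less than j is still a cluster, and the ranks inside it are unchanged.
2. (I1) and (I2) hold.
3. |S′_i| ≤ N_i + 4k ≤ 2N_i for 1 ≤ i ≤ j, and |S′_i| ≤ N_i for all other i.

*Proof.* **Closedness and nesting.** For i ≤ j, every changed edge has both ends in S′_i. So F−S′_i and F′−S′_i have the same components with the same boundary edges, and S′_i is closed in both forests. In particular, (3) also holds for t = 0. The sets above level j are closed by definition. Nesting follows from Z_{i+1} ⊆ S_i and Y_{t+1} ⊆ Y_t.

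**Sizes.** We have S′₀ = V. For 1 ≤ i ≤ j, Lemma 5(2) gives |S′_i| ≤ |S_i| + 4k, and 4k ≤ N_i by (1). For t ≥ 1 the same lemma gives

$$|S'_{j+t}|\le 2|Y_t|\le 4N_j/(4b)^t\le N_{j+t}.$$

**Untouched clusters.** Let C be untouched, of rank r < j. It contains no terminal. It contains no vertex of any Z_i either, because it would then contain that vertex's home, which is touched.

For i ≤ r+1 we have ∂C ⊆ S_i, so Lemma 5(3) gives C∩S′_i = C∩S_i. For i = r+1 this set is empty. Hence the ranks in C are unchanged. Moreover ∂C ⊆ S′_{r+1}, and no changed edge meets C. So C is still a cluster.

**(I2) for i < j.** Let C be a component of F′−S′_{i+1}, and hence of F−S′_{i+1}. It lies in a component D of F−S_{i+1}. If D is untouched, its ranks are unchanged and |C∩S′_i| ≤ |D∩S_i| ≤ K.

Suppose D is touched. Either D contains no vertex of S_i, or D has rank i and its centre lies in Z_{i+1}, and therefore outside C. In both cases |C∩S_i| ≤ K/2.

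Next consider z ∈ C∩Z_i. Its old home is connected and contains a terminal, while C contains none. So this home meets ∂C. The homes of the vertices of Z_i are disjoint, so |C∩Z_i| ≤ |∂C| ≤ 2. Lemma 5(3), with X = S_i and Y = T∪Z_i, now gives

$$|C\cap S'_i|\le K/2+4+4\le K.$$

**(I2) for i = j+t with t ≥ 0.** A component C of F′−S′_{i+1} has at most two boundary edges. It is therefore a rooted subtree with at most two subtrees removed, so it is a union of at most three preorder intervals.

Within each interval the assigned numbers are consecutive, and none is divisible by q^{t+1}. Hence |C∩Y_t| ≤ 3(q−1). Lemma 5(3) with X = ∅ gives |C∩S′_i| ≤ 6(q−1)+4 ≤ K. ∎

### 4.2 Demotion

It remains to restore (I3) for 1 ≤ i ≤ j. In this subsection F, ρ and S_i refer to the state after promotion.

For a vertex v of rank i ≥ 1, let Q(v) be the component of F−(S_i∖{v}) containing v. It consists of v and the adjacent children of home(v). Call v *loose* if

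$$|\partial Q(v)|\le2\qquad\text{and}\qquad |Q(v)\cap S_{i-1}|\le K.$$

A cluster is *loose* if its core contains a loose vertex.

Define a forest F_i on S_i as follows. Starting from F, replace each component of F−S_i that has two outside neighbours by an edge between them, and delete the other components. By (I1), a vertex v of rank i has degree |∂Q(v)| in F_i.

**Lemma 8.** If 1 ≤ i ≤ j and |S_i| > N_i, there are at least 4k loose clusters of rank i.

*Proof.* Put s = |S_i|. A vertex v ∈ S_i can fail to be a loose vertex of rank i in three ways.

- Its rank exceeds i. There are at most 2N_{i+1} ≤ 2s/b ≤ s/6 such vertices.
- It has degree 3 in F_i. A forest has at least as many leaves as vertices of degree 3, so there are at most s/2 such vertices.
- It has rank i, and Q(v) contains at least K vertices of rank i−1. By (I1), each vertex of rank i−1 lies in at most two such sets Q(v). So there are at most 2|S_{i−1}|/K ≤ 4bN_i/K ≤ s/6 such vertices.

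At least s/6 vertices remain. A core contains at most K of them. So there are at least s/(6K) loose clusters of rank i, and this is at least 4k by (1). ∎

For every i with |S_i| > N_i, *select* any 4k loose clusters of rank i. In each selected cluster, decrease the rank of one loose core vertex by 1. Do this for all i simultaneously.

**Lemma 9.** The resulting ranking satisfies (I1)–(I3). Every cluster that is not a child of a selected cluster is still a cluster.

*Proof.* Let D_i be the set of vertices demoted from rank i. The new level sets are S″_i = S_i∖D_i, so (I3) follows from Lemma 7(3).

Two vertices of rank i that are adjacent in F_i lie in the same core. Hence D_i is independent in F_i. For i ≥ 1, every component of F−S″_i is therefore either a component of F−S_i, or Q(v) for some v ∈ D_i. In both cases it has at most two outside neighbours and at most K vertices of S_{i−1}. Since S″_{i−1} ⊆ S_{i−1}, both (I1) and (I2) hold.

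Ranks only decrease, and by at most 1. So a cluster C can stop being a cluster only if some u ∈ ∂C is demoted from rank r(C)+1. By (P), C is then a child of the selected cluster home(u). ∎

## 5. Implementation: proof of Theorem 3

### 5.1 Representation

Each cluster C has a record of O(K) words with three parts.

- A *header* holds its rank, its core size and |∂C|. If |∂C| = 2, it also holds w(C), the heaviest vertex on the path through C between the two boundary edges.
- The local tree L(C) is stored explicitly. Edges and core vertices carry their names in F, and core vertices carry their weights. Contracted nodes point to the children's records.
- A *parent pointer* gives the parent's record, the parent's rank, and the position of C's node in the parent's local tree.

Each vertex v has a pointer of the same form to its node in L(home(v)).

For each rank i we keep the count |S_i| and two gap-free arrays. One lists the loose clusters of rank i and the other lists the remaining ones. Capacity 2N_i suffices for each. Every record knows its position in these arrays, and unused records are kept on a stack. There are at most N clusters, so the space is O(KN).

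Only one primitive depends on the machine model. In an **election**, processors hold pointers to distinct nodes of local trees, and one processor must be chosen for each record pointed to. Each processor writes its identifier to a cell of the record, and then reads the cell back.

This takes O(1) steps on the CRCW PRAM. On the EREW PRAM the processors take turns according to their node positions, first to write and then to read, which takes O(K) steps. Everything else below runs on the EREW PRAM for every B.

### 5.2 Opening and rebuilding

Let 𝒜 be a set of a clusters, which we call *opened*. Their core vertices are *exposed*. A *top* is an opened cluster that has no opened parent.

For each top C, start with L(C) and repeatedly replace the node of an opened child by that child's local tree. Let H be the disjoint union of the resulting trees. It has O(Ka) nodes. Each is an exposed vertex or a contracted unopened cluster D. We give the latter rank r(D), and weight w(D) if that is defined.

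To build H in parallel, copy the local trees of 𝒜. Remove the node of each opened child, and glue each edge at that node to the dangling edge of the same name in the child's tree. Each end of a copied edge is glued at most once, so the copies form disjoint chains. List ranking collapses each chain to one edge. This takes O(Ka) work and O(log(Ka)) span.

**Lemma 10.** Suppose the forest and ranking change so that (I1), (I2) and |S_i| ≤ 2N_i hold afterwards, and:

- **(R1)** Ranks change only at exposed vertices.
- **(R2)** Every cluster that is unopened, or is a child of an unopened cluster, is still a cluster.
- **(R3)** Either no edge or weight changes, or 𝒜 is closed under taking parents and all such changes involve only exposed vertices.

Let H′ be H with these changes applied. Given H′, the representation can be updated in O(Ka+h) work and O(h+log(Ka)) span, plus one election among at most a processors.

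*Proof.* Let D be unopened. Its core vertices keep their rank. Its children are still clusters, and each is adjacent to the core, so each still has rank below r(D). Thus D keeps its core and its children. By (R3), its header and local tree remain valid.

The cores of the other new clusters therefore partition the exposed vertices. Consider the new home of an exposed vertex v. Clusters are nested or disjoint, so each contracted cluster in v's tree of H′ is contained in this home or disjoint from it. If that tree comes from a top with a parent, the top is still a cluster by (R2), and so contains the home.

Hence the clusters needing new records correspond exactly to the clusters of the ranked forest H′, excluding the single contracted nodes. We compute their records in five steps.

*Step 1: local trees.* Attach a dummy leaf of rank h+1 to each dangling edge of H′. Write out the node sequence of each Euler tour twice, and apply Lemma 4 to the ranks.

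Suppose an edge e leads from an exposed vertex u to a node of lower rank. Then e enters a child E of the new home(u). After crossing e, the tour next meets a rank of at least ρ(u) when it first leaves E. It leaves through the other boundary edge of E if there is one, and through e otherwise. So u learns the boundary edges of E, their outer endpoints, and the ranks of those endpoints.

Create one node for E, adjacent to u. If E has a second outer endpoint of rank ρ(u), join the node to it as well; the endpoint with the smaller name creates the node. If E has a second outer endpoint of higher rank, leave that edge dangling. Keep the edges between exposed vertices of equal rank, and give each exposed vertex a dangling copy of each of its edges to a higher rank.

The result is the disjoint union of the new local trees, and has size O(Ka). Compute its components.

*Step 2: records.* Free the records of 𝒜 and allocate one for each component. There is one exception: a top that has a parent keeps its record address and parent pointer. It is recognized as the cluster with nonempty boundary all of whose outside neighbours are dummies. Write the local trees, ranks, core sizes and boundary sizes, and set the pointers of the exposed vertices.

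*Step 3: parents.* Every other cluster of H′ with nonempty boundary, including each contracted node, takes a boundary edge leading to an outside neighbour u of least rank. By (P), its node in its parent's local tree is the one attached to u at that edge. Set the pointers in both directions. Distinct clusters use distinct ports.

*Step 4: weights.* In each new local tree with two dangling edges, mark the nodes on the path between them, using subtree sums. Form an auxiliary forest in which each such cluster has its marked core vertices and marked children directly below it. The leaves are exposed vertices and contracted nodes, whose weights are known. Then w(C) is the maximum leaf weight below C. Make the auxiliary forest binary and compute all subtree maxima.

*Step 5: arrays.* Whether a cluster is loose is determined by its own record and its children's headers. So it must be recomputed only for the new records and for the parents of tops. An election removes duplicates among those parents. Their local trees have total size O(Ka).

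Sort the resulting array deletions and insertions by rank and status. To delete d entries from an array, move the surviving entries among its last d positions into the earlier holes, matching them by prefix sums. Insertions are appended. Update the counts |S_i| from the old and new ranks of the exposed vertices.

Apart from the election, each step is a constant number of the primitives of Section 2 on O(Ka) items. ∎

### 5.3 Finding the clusters to open

Both operations begin by opening the set 𝒜 of clusters that are touched or have rank at least j. It is closed under taking parents, and by (1),

$$|\mathcal A|\le kj+N_j=O(kj+K^2k).$$

The clusters of rank at least j are read from the arrays. To find the others, start one processor at the pointer of each terminal. In round i = 0,…,j−1, the processors pointing to a record of rank i hold an election. Each winner reports its record and moves to that record's parent pointer, if there is one. The losers stop.

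A touched cluster has a terminal in its core or has a touched child. By induction on the rank, each touched cluster of rank below j is reported exactly once. Compacting the reports takes O(kj) work.

For this 𝒜, the forest H consists of the trees of F that meet T∪S_j, with the maximal unopened clusters contracted. All terminals are exposed.

### 5.4 Compress

Using subtree counts of terminals, delete the non-terminal nodes of H that lie on no path between terminals. A surviving contracted node D has degree 2, and the path crosses it from one boundary edge to the other. So w(D) is its correct contribution. Suppress the non-terminals of degree 2 by list ranking, taking maxima along each path. The stored structure is not changed.

### 5.5 Update

**Promotion.** Compute the centres from the opened local trees as in Lemma 6. Define σ(v) = j on T∪S_j, σ(v) = ρ(v)+1 on the remaining vertices of Z₁∪…∪Z_j, and σ(v) = ρ(v) elsewhere. For i ≤ j we have {σ ≥ i} = S_i∪T∪Z_i. By (2), the largest i ≤ j with v ∈ S′_i is

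$$\max\Bigl(\sigma(v),\ \min_{\text{directions }D\text{ at }v}\ \max_{x\in D}\sigma(x)\Bigr),\tag{4}$$

where the second term is omitted unless v has degree 3.

The maximum of σ on an unopened cluster is that cluster's rank. So (4) can be evaluated in H. After rooting H, the maxima in downward directions are subtree maxima. For the upward directions, label each node by the maximum of σ over its parent and its siblings' subtrees, and take maxima along root paths. By Lemma 7(1), only exposed vertices can change rank.

Next apply the edge and weight changes to H. Root each tree at an exposed vertex and compute a preorder; it extends to a preorder of F′. Number the vertices of S′_j, all of which are exposed.

Give each vertex of S′_j the value j+t, where q^t is the largest power of q dividing its number. Repeated division finds these values in linear total work and O(h+1) span. Give every other node its current rank. Applying (4) to these values in the changed forest yields ρ′, by (3) and because S′₀,…,S′_j are already closed in F′.

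Lemma 7 supplies the hypotheses of Lemma 10, so we rebuild.

**Demotion.** For every i with |S_i| > N_i, select the first 4k entries in the array of loose clusters of rank i. They exist by Lemma 8. Open the selected clusters and all their children, marking the selected ones first to avoid duplicates. This opens O(Kkj) clusters.

Demote one loose vertex in each selected cluster. Lemma 9 supplies the hypotheses of Lemma 10, so we rebuild again. Now (I1)–(I3) hold.

**Cost.** Each opening involves O(K²k(j+1)) clusters, and there are at most j+2 elections. We have h ≤ log₂ N = O(k log(2+N/k)). So the total work is

$$O(K^3k(j+1)+h)=O\bigl(Bk\log(2+N/k)\bigr).$$

On the CRCW PRAM the span is

$$O\bigl(h+\log(K^3k(j+1))\bigr)=O(\log_BN+\log(Bk)).$$

For constant B, elections also take constant time on the EREW PRAM. This proves Theorem 3. ∎

## 6. Minimum spanning forests

### Proof of Theorem 1

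We follow the reduction of [4], and check that it can be done deterministically for arbitrary degrees.

**Representation.** Represent the current MSF M by a forest F of maximum degree 3 on N = 4n nodes.

- Each graph vertex v has a *chain*. This is a path that starts at a head node v and has one further node v_e for each edge e of M at v.
- Each edge e = uv of M has a node x_e, adjacent to u_e and v_e, which carries the weight of e.

Chain nodes have weight −∞. Unused nodes are isolated and kept on a stack. We store F both explicitly and in the structure of Theorem 3.

**Finding the changes.** Given a batch E⁺, call Compress on the heads of its endpoints, obtaining a forest R. Every vertex of R is a head or has degree 3 in F, so it is not a node x_e.

Weight the edges of R by their labels, breaking ties among the −∞ labels by index, and compute the MSF of R∪E⁺. This is the one static call. If the static algorithm requires a simple graph, first subdivide each batch edge and give one half weight −∞.

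The edges of weight −∞ form a forest, so none is rejected. Each rejected edge thus names an edge of M∪E⁺. Distinct rejected edges name distinct edges, because the paths represented by R are internally disjoint. Let X be the set of named edges. We claim that

$$\mathrm{MSF}(M\cup E^+)=(M\cup E^+)\setminus X.$$

A rejected edge is the heaviest on some cycle of R∪E⁺. Expand this cycle into F∪E⁺ and contract the chains. This gives a closed walk in M∪E⁺, with no repeated edge, on which the named edge is heaviest. By the cycle rule, no edge of X is in the MSF.

Two endpoints of batch edges are connected in R exactly when they are connected in M. So adding E⁺ reduces the number of components of R and of M by the same amount d. Hence |X| = ℓ−d, which is exactly the number of edges that a spanning forest of M∪E⁺ omits. The claim follows.

Edges discarded by earlier batches remain heaviest on a cycle. So this forest is the MSF of the whole graph.

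**Applying the changes.** We make two Updates.

The first isolates x_e, u_e and v_e for each e = uv in X∩M. It also bridges each maximal run of removed chain nodes that has two surviving neighbours. The runs are found by list ranking on the removed nodes.

The second inserts the edges of E⁺∖X. Filter the adjacency lists of the batch, and allocate three nodes per surviving edge by prefix sums. Link the new chain nodes of each vertex into a path, and splice it in directly after the head.

Each Update has O(ℓ) terminals and is prepared in O(ℓ) work and O(log(2ℓ)) span on the EREW PRAM. Since x log(2+N/x) is increasing in x, Theorem 3 gives the stated bounds. ∎

### Proof of Corollary 2

For (a) and (b), take B = 2 and the algorithms of [7].

For (c), take B = 2. If ℓ ≤ √n, use [8], whose O(ℓ log ℓ) work is O(Λ). Otherwise use [17], whose bounds hold w.h.p. in ℓ and hence in n. The static call uses fresh random bits and all other bounds are worst-case, so an adaptive adversary gains nothing.

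For (d), take B = Θ(log^ε n) and use [8]. ∎

**Unsorted edge lists.** An edge list is converted to adjacency lists by sorting its endpoints.

- For (a), deterministic CRCW integer sorting takes O(ℓ log log ℓ) work and O(log ℓ) span [5].
- For (b), deterministic EREW integer sorting takes O(ℓ √(log ℓ)) work and O(log ℓ) span [15].
- For (d), merge sort takes O(ℓ log ℓ) work and O(log ℓ) span [9].

So these three bounds hold unchanged for edge lists. The bounds of (c) hold for edge lists on the CRCW PRAM. Use merge sort if ℓ ≤ √n. Otherwise rename the endpoints into {1,…,2ℓ} by a concurrent write, and sort them in O(ℓ) work and O(log ℓ) span w.h.p. [18]. On the EREW PRAM, (c) relies on adjacency-list input only when ℓ > n/2^{√(log n)}, since (b) covers smaller batches.

## 7. Lower bounds

The following simple reductions show which of the bounds are tight. The first is a batched form of the folklore reduction from sorting.

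**Proposition 11.**

1. Every always-correct comparison-based algorithm needs Ω(Λ) work per batch of size ℓ, even in expectation and amortized.
2. For 3 ≤ ℓ ≤ n, every deterministic EREW or CREW algorithm needs Ω(log ℓ) span.

*Proof.* (1) For ℓ > n/4 the bound is Ω(ℓ), which is trivial. Otherwise let s = ⌊n/ℓ⌋ ≥ 4. Using s−1 batches, build ℓ disjoint paths, each with s−1 edges of arbitrary distinct positive weights.

Then perform s−1 more batches, each adding one negative edge to every path. The first joins the two ends of the path. Each later one joins the endpoints of the edge just evicted. Every insertion closes a cycle through all s vertices, and so evicts the heaviest remaining positive edge.

This sorts ℓ independent lists of length s−1. It therefore needs ℓ log₂((s−1)!) comparisons in expectation over 2(s−1) batches, which is Ω(ℓ log s) per batch.

(2) Insert one cycle of length ℓ. Give one edge weight 1/2, and give the others weights x₁,…,x_{ℓ−1} ∈ {0,1}. The first edge enters the MSF exactly when some x_i equals 1. Computing this OR takes Ω(log ℓ) steps on a CREW PRAM [10]. ∎

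Thus, for n^{Ω(1)} ≤ ℓ ≤ n/2^{√(log n)}, Corollary 2(b) is optimal in both work and span.

The additive work terms in (a) and (b) come only from the static call. That call cannot be avoided, because the first batch is itself a static MSF instance. Any improvement to deterministic parallel static MSF carries over directly through Theorem 1.
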